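\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[KV vanishing without classification]{Kawamata--Viehweg vanishing for log del Pezzo surfaces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arvidsson, Bernasconi and Lacini showed that Kawamata--Viehweg vanishing holds on surfaces of del Pezzo type over a perfect field of characteristic $p>5$. Their proof rests on the classification of klt del Pezzo surfaces of Picard rank one. We give a direct proof, which uses neither this classification nor lifting to characteristic zero. A counterexample would carry a one-form with ample divisor, and we reach a contradiction by restricting this form to a curve of least degree.
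\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems on Fano varieties control the singularities of the Minimal Model Program, and in positive characteristic they can fail. For surfaces of del Pezzo type, Cascini, Tanaka and Witaszek \cite{CTW} proved Kawamata--Viehweg vanishing in every sufficiently large characteristic. Arvidsson, Bernasconi and Lacini \cite{ABL} found the exact range: they proved the following theorem and showed that it is false for $p=5$.

\begin{thm}[{\cite[Theorem 1.1]{ABL}; see Section \ref{s-kvv}}]\label{t-main}
Let $k$ be a perfect field of characteristic $p>5$, and let $(X,\Delta)$ be a klt pair whose underlying variety is a surface of del Pezzo type over $k$. If $D$ is a Weil divisor and $D-(K_X+\Delta)$ is nef and big, then $H^i(X,\mO_X(D))=0$ for $i>0$.
\end{thm}

By \cite{HW}, it follows that klt threefold singularities over such fields are rational.

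The proof in \cite{ABL} lifts a log resolution to characteristic zero and applies the theorem of Deligne--Illusie. The lifting comes from Lacini's classification of klt del Pezzo surfaces of Picard rank one \cite{Lac}, which extends the memoir of Keel and McKernan \cite{KeM}. Almost all of the work lies in that classification. The other approaches known to us, through Bogomolov--Sommese vanishing \cite{Kaw} or quasi-$F$-splitting \cite{KTT}, use the same lifting theorem.

We prove Theorem \ref{t-main} without any classification, boundedness or lifting of del Pezzo surfaces. Our inputs are the MMP for surfaces, local facts about klt surface singularities, and classical facts about Frobenius. We do not recover the lifting theorem itself. The main step is the following statement, whose two hypotheses hold in a suitably minimal counterexample.

\begin{thm}[See Section \ref{s-rank-one}]\label{t-key}
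Let $X$ be a klt del Pezzo surface of Picard rank one over an algebraically closed field of characteristic $p>5$, with minimal resolution $\mu\colon V\to X$. Let $A$ be an ample Weil divisor such that
\begin{enumerate}
\item[(a)] $H^1(X,\mO_X(-B))=0$ for every Weil divisor $B$ with $B-A$ ample;
\item[(b)] $\lceil\mu^*A\rceil\cdot E\geq 2$ for every $(-1)$-curve $E\subset V$.
\end{enumerate}
Then $H^1(X,\mO_X(-A))=0$.
\end{thm}

Several of our tools have a history. The link between failure of vanishing and locally exact one-forms goes back to Tango \cite{Tango}. The associated inseparable cover was used by Ekedahl \cite{Eke}, and on del Pezzo surfaces by Arvidsson \cite{Arv}. We use Serre's differential on Witt vectors \cite{Ser} and Tanaka's Witt divisorial sheaves \cite{Tan22}. Lemma \ref{l-ext} is a case of the extension theorems of Graf \cite{Gra} and Kawakami \cite{Kaw}, and pushing one-forms down an MMP is also done in \cite{Kaw}. Curves of least degree are a standard tool since Miyanishi--Tsunoda \cite{MT} and Zhang \cite{Zha}.

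\subsection{Sketch of the proof}
Suppose that $H^1(X,\mO_X(-A))\neq0$ in Theorem \ref{t-key}. Frobenius produces a rational one-form $\eta$ with ample divisor $N$, together with an effective divisor of degree at most that of $K_X+N$. Hence a curve $C$ of least degree satisfies
\[ (K_X+C)\cdot C<N\cdot C. \]
This curve is smooth and rational, and (b) implies that $\eta$ induces a nonzero one-form on it. If the local class groups of $X$ have order prime to $p$, counting the zeros of this form gives the opposite inequality, and the proof is over.

In general the count can be off by $1/r$ at a point whose local class group has order $r$ divisible by $p$. We call such points wild. By (a), sections of small degree on $C$ extend to $X$, where they would define a smaller curve. We use this to show that there is only one wild point, and then to exclude it.

\section{Preliminaries}

\subsection{Notation}
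Until the proof of Theorem \ref{t-main}, the field $k$ is algebraically closed of characteristic $p>5$. Surfaces are normal and projective, curves are integral, and \emph{divisor} means Weil divisor. We abbreviate $H^i(X,\mO_X(D))$ to $H^i(D)$. This space is dual to $H^{2-i}(K_X-D)$ by \cite[Theorem 5.71]{KM}. In particular $H^1(D-nA)=0$ for $A$ ample and $n\gg0$.

We write $\mu\colon V\to X$ for the minimal resolution and $S$ for its reduced exceptional divisor. For a closed point $y\in X$, the group of divisors modulo those Cartier at $y$ is $\Cl_y$. If $X$ is klt, the following facts hold.
\begin{enumerate}
\item[(K1)] $X$ is $\Q$-factorial with rational singularities. A divisor $D$ is Cartier at $y$ if and only if $\mu^*D$ has integral coefficients over $y$ (\cite{Kol}, \cite{Lip}).
\item[(K2)] Each connected component of $S$ is a simple normal crossing tree of smooth rational curves. It is a chain or a \emph{fork}: a central curve with three chains attached, whose determinants are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ (\cite[Section 3.3]{Kol}).
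\item[(K3)] The Frobenius map $\mO_X\to F_*\mO_X$ splits locally (\cite{Hara}).
\end{enumerate}

\subsection{Surfaces of del Pezzo type}
A surface $X$ is \emph{of del Pezzo type} if $(X,\Theta)$ is klt and $-(K_X+\Theta)$ is ample for some $\Q$-divisor $\Theta\geq0$. It is a \emph{klt del Pezzo surface} if one can take $\Theta=0$.

We use the surface MMP \cite{Tan18}. Thus any curve of negative self-intersection on a surface of del Pezzo type can be contracted, and the image is again of del Pezzo type \cite[Lemma 2.9]{BT}. If $g$ is a birational morphism from a klt surface pair $(X,\Theta)$ and $D-(K_X+\Theta)$ is $g$-nef, then $R^1g_*\mO_X(D)=0$ \cite[Theorem 3.3]{Tan18}.

Let $X$ be a klt del Pezzo surface of Picard rank one. Then $V$ is of del Pezzo type: perturb the boundary $\mu^*K_X-K_V$ by a small effective $\mu$-antiample exceptional divisor. Moreover $V$ is rational, since it is birationally ruled and its Albanese map factors through $X$, which does not map onto a curve. So $H^1(\mO_X)=0$, and $\Cl(X)$ is finitely generated of rank one.

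\begin{lem}\label{l-class}
Let $X$ be a klt del Pezzo surface of Picard rank one.
\begin{enumerate}
\item The $p$-torsion subgroup of each $\Cl_y$ is cyclic.
\item If $\Cl(X)$ has no $p$-torsion, then at most one $\Cl_y$ has order divisible by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R_y$ be the kernel of the intersection matrix modulo $p$ of the curves over $y$. By (K1), the map $D\mapsto p\mu^*D$ embeds the $p$-torsion of $\Cl_y$ in $R_y$. Along a chain, a vector of $R_y$ is determined by its coefficient at a free end. In a fork, two branches have determinant prime to $p$. The coefficients on them are determined by the central one, hence by the free end of the third branch. So $\dim R_y\leq1$.

In (2), the components of $S$ form a basis of a hyperplane in $\Pic(V)\otimes\mathbb F_p$. The intersection form on $\Pic(V)$ is unimodular, so the radical $\bigoplus_yR_y$ of this hyperplane has dimension at most one.
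\end{proof}

\subsection{One-forms}
Let $X$ be a klt surface. For a nonzero rational form $\omega$, let $(\omega)$ be its divisor of zeros and poles, computed on the smooth locus. Let $\Gamma\cong\PP^1$ be a curve in the smooth locus with $\Gamma^2\geq0$. Then $\Omega^1_X|_\Gamma$ is an extension of line bundles of degrees $-2$ and $-\Gamma^2$, so every nonzero rational one-form satisfies
\begin{equation}\label{e-free}
(\omega)\cdot\Gamma\leq0.
\end{equation}

For a big divisor $A$, let $\mathcal B_X(A)$ be the sheaf of forms $df$ with $f\in\mO_X(-pA)$. Its nonzero global sections satisfy $(\omega)\geq pA$. The exact sequence
\[ 0\to\mO_X(-A)\to F_*\mO_X(-pA)\to\mathcal B_X(A)\to0 \]
splits locally by (K3), so $\mathcal B_X(A)$ is reflexive. The sequence also gives
\begin{equation}\label{e-tango}
H^0(X,\mathcal B_X(A))\cong\ker\bigl(H^1(-A)\to H^1(-pA)\bigr).
\end{equation}

\begin{lem}[cf. \cite{Gra}, \cite{Kaw}]\label{l-ext}
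Let $\omega\neq0$ be a rational one-form with divisor $Z$ on $X$. Let $P$ be the largest divisor on $V$ such that $\omega$ is a section of $\Omega^1_V(\log S)(-P)$. Then $P\geq\mu^*Z$.
\end{lem}

\begin{proof}
We work over one singular point. The difference $R=P-\mu^*Z$ is exceptional. For a component $E$ of $S$ with $v$ neighbours, $\omega$ gives a nonzero map from $\mO_E(P)$ to the middle term of the residue sequence
\[ 0\to\mO_E(v-2)\to\Omega^1_V(\log S)|_E\to\mO_E\to0 .\]
If $P\cdot E\leq0$ for all $E$, the negativity lemma applies. Otherwise we have a fork with centre $E_0$, and $\mO_{E_0}(P)$ maps isomorphically onto $\mO_{E_0}(1)$. Then the residue along $E_0$ is zero, and the residue along each neighbour is nonzero where it meets $E_0$. All other components have $P\cdot E\leq 0$.

Let $E_1,\dots,E_l$ be a branch, numbered from the centre, with determinant $\delta$. Suppose that $P\cdot E_j=0$ for all $j\geq1$. After trivialising $\mO_V(P)$ on the branch, the residues along the $E_j$ are constants $c_j$, with $c_1\neq0$. The residue theorem on $E_j$ gives $c_{j-1}+E_j^2c_j+c_{j+1}=0$, where $c_0=c_{l+1}=0$. Hence $p\mid\delta$. So every branch with $p\nmid\delta$ contains a curve with $P\cdot E_j\leq-1$.

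Let $T$ be the exceptional $\Q$-divisor with coefficient one along $E_0$ which is orthogonal to all other components. Its coefficients on a branch are at least $1/\delta$. By (K2),
\[ R\cdot T=P\cdot T\leq1-\sum_{p\nmid\delta}1/\delta\leq0. \]
Since $E_0\cdot T=T^2<0$, the coefficient of $E_0$ in $R$ is nonnegative. The negativity lemma on the branches now gives $R\geq0$.
\end{proof}

\subsection{Restricting divisors to a curve}\label{ss-restrict}
Let $C$ be a curve on a $\Q$-factorial surface $X$. For a divisor $D$, the sheaf $\mO_C(D):=\mO_X(D)/\mO_X(D-C)$ is torsion free of rank one on $C$. The residue map identifies $\mO_C(K_X+C)$ with $\omega_C$.

Assume that $C\cong\PP^1$, and put $d(D)=\deg\mO_C(D)$. If $D$ does not contain $C$, let $(D\cdot C)_y\in\Q$ be the local intersection number at $y\in C$. For any $D$, define
\[ o_y(D)=\min\{(D'\cdot C)_y : D'\sim D,\ C\not\subset D',\ D'\geq0\text{ near }y\} \]
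and $b_y=o_y(K_X+C)$. The function $o_y$ factors through $\Cl_y$. It is subadditive, it is additive modulo $\Z$, and it is zero exactly on the divisors which are Cartier at $y$. Since $C$ is smooth, it is not Cartier at any singular point of $X$ lying on it.

\begin{lem}\label{l-restrict}
\begin{enumerate}
\item $d(D)=D\cdot C-\sum_yo_y(D)$. If $C\not\subset D$, then $d(D)\leq\sum_y\lfloor(D\cdot C)_y\rfloor$.
\item $d(D)+d(K_X+C-D)=-2$ and $o_y(D)\leq b_y$. In particular $(K_X+C)\cdot C=-2+\sum_yb_y$.
\item If $b_y<1$, then $b_y=1-1/r_y$ for an integer $r_y$, and $r_yo_y$ induces an isomorphism $\Cl_y\cong\Z/r_y$. We call $r_y$ the \emph{index} of $y$. Singular points have $b_y\geq1/2$, and $K_X$ is Cartier at a point of index two.
\end{enumerate}
\end{lem}

\begin{proof}
If $C\not\subset D$, then by definition $\mO_C(D)$ is the sheaf of the integral divisor $\sum_y((D\cdot C)_y-o_y(D))[y]$. This gives (1).

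We have $d(D)+1=\chi(D)-\chi(D-C)$, so the equality in (2) is Serre duality. For $D=0$ it gives $d(K_X+C)=-2$. By (1), the inequalities $o_y(D)+o_y(K_X+C-D)\geq b_y$ then sum to an equality. So each is an equality, and $o_y(D)\leq b_y$.

If $b_y<1$, then $o_y$ takes values in $[0,1)$, so it embeds the finite group $\Cl_y$ in $\Q/\Z$. Its largest value is $b_y$. At a point of index two, $C$ and $K_X+C$ both represent the nonzero class, so $K_X$ is Cartier.
\end{proof}

\section{Surfaces of Picard rank one}\label{s-rank-one}

In this section we prove Theorem \ref{t-key}. Suppose that $H^1(-A)\neq0$, and put $K=K_X$ and $H=-K$. Choose a curve $C$ with $H\cdot C$ minimal. After replacing $A$ by a linearly equivalent divisor, we assume $C\not\subset A$. We put $\deg D=D\cdot C$, and use $\preceq$ and $\prec$ to compare degrees. Every nonzero effective divisor is $\succeq C$. By (a) and duality,
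\begin{equation}\label{e-van}
H^1(D)=0\quad\text{if }D\prec-A\text{ or }D\succ A-H.
\end{equation}
Taking $D=-A$ shows that $H\preceq2A$.

\subsection{A one-form with ample divisor}

\begin{lem}\label{l-empty}
$|jA|=\emptyset$ for $0<j<p$.
\end{lem}

\begin{proof}
By \eqref{e-tango}, $\mathcal B_X(A)$ has a nonzero section, locally of the form $df_\alpha$. The elements $z_\alpha=f_\alpha^{1/p}$ have degree $p$ over $k(X)$, and $z_\alpha-z_\beta\in\mO_X(-A)$. So the sheaves $\bigoplus_{i=0}^j\mO_X(iA)z_\alpha^i$ glue to a sheaf $\mathcal E_j$, with $\mathcal E_j/\mathcal E_{j-1}=\mO_X(jA)$. By \eqref{e-van} and $H^1(\mO_X)=0$, we have $H^1(\mathcal E_{j-1})=0$. Hence every section of $\mO_X(jA)$ lifts to $\mathcal E_j$. But the $p$-th power of a section of $\mathcal E_j$ is a regular function, so $H^0(\mathcal E_j)=k=H^0(\mathcal E_{j-1})$.
\end{proof}

\begin{lem}\label{l-eta}
There are a power $q=p^e$ with $e\geq1$, an effective divisor $G\sim K+qA$, and a nonzero rational one-form $\eta$ which near every point of $X$ can be written as
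\begin{equation}\label{e-eta}
\eta=\sum_{i=1}^e f_i^{\,q/p^i-1}\,df_i,\qquad f_i\in\mO_X(-p^iA).
\end{equation}
In particular $(\eta)\geq qA$.
\end{lem}

\begin{proof}
Let $e\geq1$ be minimal with $|K+p^eA|\neq\emptyset$. Let $W_n\mO_X(D)\subset W_n(k(X))$ be the sheaf of Witt vectors $(g_0,\dots,g_{n-1})$ with $g_i\in\mO_X(p^iD)$. It is a subgroup because the addition polynomials are weighted homogeneous, and there are exact sequences
\[ 0\to\mO_X(p^nD)\to W_{n+1}\mO_X(D)\to W_n\mO_X(D)\to0. \]
By duality, $H^2(-p^nA)=0$ for $1\leq n<e$. So a nonzero class $\xi\in H^1(-A)$ lifts to a cocycle $(\xi_{\alpha\beta})$ in $W_e\mO_X(-A)$. By \eqref{e-van}, $H^1(W_e\mO_X(-pA))=0$. Hence $F\xi_{\alpha\beta}=w_\alpha-w_\beta$ with $w_\alpha\in W_e\mO_X(-pA)$.

Serre's map $(f_1,\dots,f_e)\mapsto\sum f_i^{\,q/p^i-1}df_i$ on $W_e(k(X))$ is additive, and its kernel is the image of $F$ \cite[\S7]{Ser}. So all the $w_\alpha$ have the same image $\eta$. If $\eta=0$, the first components of the $w_\alpha$ are $p$-th powers of sections of $\mO_X(-A)$, and $\xi=0$.
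\end{proof}

Fix $q$, $G$ and $\eta$, and put
\[ N=(\eta),\qquad L=N-K-C. \]
Since $H\preceq2A$, we have $G\neq0$. Thus $C\preceq G\preceq N-H$, and $L\succeq2H\succ0$.

\begin{lem}\label{l-unique}
\begin{enumerate}
\item A nonzero rational one-form $\omega$ with $(\omega)\succeq0$ lies in $k(X)\eta$. In particular $(\omega)\sim N$.
\item If $B\succ0$ and $H^1(-B)\neq0$, then $|N-p^iB|\neq\emptyset$ for some $i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\omega\wedge\eta\neq0$, then $K\sim(\omega\wedge\eta)\geq(\omega)+N\succ0$, which is absurd. For (2), take the largest $i$ with $H^1(-p^{i-1}B)\neq0$. Then \eqref{e-tango} gives a form with $(\omega)\geq p^iB$, and (1) applies.
\end{proof}

\subsection{The curve of least degree}

\begin{lem}\label{l-curve}
We have $C\cong\PP^1$ and $\sum_y\lfloor-(A\cdot C)_y\rfloor\leq-2$.
\end{lem}

\begin{proof}
Suppose that $K+C\sim0$. Then $H^1(A-C)\neq0$ by duality, while $H^1(A)=0$. So $\mO_C(A)$ has a nonzero section. Its square lifts to a section of $\mO_X(2A)$, because $H^1(2A-C)=0$. This contradicts Lemma \ref{l-empty}. Since $K+C\prec C$, it follows that $|K+C|=\emptyset$. Now $H^1(\mO_C)$ injects into $H^2(-C)=0$, so $C\cong\PP^1$.

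Let $\widetilde C\subset V$ be the strict transform. Suppose that $n=\widetilde C^2\geq0$. After blowing up $n$ general points of $\widetilde C$, it becomes a fibre of a $\PP^1$-fibration, and the new exceptional curves are sections. A singular fibre contains at least two $(-1)$-curves, counted with multiplicity, and they are not contracted in $X$. Pushing it forward would contradict the choice of $C$. So there is no singular fibre, and $\rho(V)\leq2$. Then $X$ is $\PP^2$ or a cone over a rational normal curve, and a general hyperplane section contradicts \eqref{e-free}.

Thus $\widetilde C^2<0$. As $K_V\cdot\widetilde C\leq K\cdot C<0$, it is a $(-1)$-curve. For $y\in C$, the maximal ideal of $\mO_{X,y}$ contains a uniformiser of $C$, so $(S\cdot\widetilde C)_y\leq1$. Therefore $\sum_y\lceil(A\cdot C)_y\rceil=\lceil\mu^*A\rceil\cdot\widetilde C$, which is at least $2$ by (b).
\end{proof}

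We can now use the notation of Subsection \ref{ss-restrict}.

\begin{lem}\label{l-lift}
Let $D$ be a divisor.
\begin{enumerate}
\item If $d(D)\geq0$, $D\not\sim0$ and $D\prec C$, then $H^1(D-C)\neq0$.
\item If $d(D)\geq0$ and $D\not\sim0$, then $D\succeq C-A$.
\item If $d(D)\leq-2$, $D\succ0$ and $D\not\sim K+C$, then $H^1(-D-H)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $H^0(D)=0$, so $H^0(\mO_C(D))$ injects into $H^1(D-C)$. Part (2) follows from (1) and \eqref{e-van}. Part (3) is (1) applied to $K+C-D$.
\end{proof}

\begin{lem}\label{l-transverse}
If $\omega\in k(X)^*\eta$ and $C\not\subset(\omega)$, then the pullback $\omega|_C$ is a nonzero rational one-form on $C$.
\end{lem}

\begin{proof}
By \eqref{e-tango} and Lemma \ref{l-unique}, $k(X)^*\eta$ contains an exact form $df$. Let $\pi\colon Y\to X$ be the normalisation of $X$ in $k(X)(f^{1/p})$. As $\pi$ is purely inseparable, $Y$ is $\Q$-factorial. A nonzero rational vector field $\partial$ with $\partial f=0$ has divisor $(\partial)\sim N-K$. If $\pi'\colon X\to Y'$ is the quotient by $\partial$, then $\pi'\circ\pi$ is the Frobenius morphism of $Y$. By \cite{RS}, we have $K\sim\pi'^*K_{Y'}+(p-1)(\partial)$, and $\pi'$ has degree $p$ on any curve tangent to $\partial$. The formula gives
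\[ pK_Y\sim\pi^*(pK-(p-1)N). \]

Suppose that $\omega|_C=0$, that is, $C$ is tangent to $\partial$. Then the curve $\Sigma\subset Y$ over $C$ maps birationally, hence isomorphically, onto $C$, and $\pi^*C=p\Sigma$. Since $C\preceq N$ and $pA\preceq N$,
\[ (K_Y+\Sigma+\pi^*A)\cdot\Sigma=\deg\bigl(K-\tfrac{p-1}{p}N+\tfrac1pC+A\bigr)<0. \]
Lemma \ref{l-restrict} for $\Sigma\subset Y$ now gives
\[ -1\leq\deg\mO_\Sigma(-\pi^*A)\leq\sum_y\lfloor-(A\cdot C)_y\rfloor, \]
contrary to Lemma \ref{l-curve}.
\end{proof}

\subsection{Wild points}
For $\omega$ as in Lemma \ref{l-transverse} and $y\in C$, define the \emph{tangency}
\[ t_y=\ord_y(\omega|_C)+b_y-((\omega)\cdot C)_y. \]
It does not depend on the choice of $\omega$. From the definition,
\[ \sum_yt_y=-\deg L,\qquad t_y\equiv-o_y(L)\pmod\Z. \]
We call $y$ \emph{wild} if $t_y<0$. Since $L\succ0$, there is a wild point.

\begin{lem}\label{l-tangency}
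\begin{enumerate}
\item $t_y\geq b_y-1$ for all $y$.
\item If $\Cl_y$ has order prime to $p$, then $t_y\geq o_y(-L)\geq0$.
\item A wild point has $b_y=1-1/r_y$ and $t_y=-1/r_y$, with $p\mid r_y$.
\item $C$ contains at least three singular points of $X$.
\item At most one point has $t_y>0$, and there $t_y\leq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from Lemma \ref{l-ext}, because a section of $\Omega^1_V(\log S)$ restricts to a form with at most simple poles on $\widetilde C$.

(2) Write $nC=\dv(g)$ near $y$, with $p\nmid n$. The form $\theta=\frac{dg}{g}\wedge\omega$ has residue $n\omega|_C$ along $C$. The divisor $(\theta)+C-(\omega)\sim-L$ is effective near $y$ and does not contain $C$. Since $\mO_C(K+C)\cong\omega_C$, its local intersection number with $C$ is $t_y$.

(3) By (1) we have $b_y<1$. So $t_y$ is a negative multiple of $1/r_y$, and it is at least $-1/r_y$. By (2), $p\mid r_y$.

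(4) We have $0<\deg N=-2+\sum_y(b_y-t_y)$. Each summand is at most $1$, and it is at most $0$ at a smooth point.

(5) Consider $j\in\{2,3,4\}$. At most one $j$ has $jL\sim K+C$. At most one has $N\sim p^i(jL+H)$ for some $i$, because the degrees of the three divisors $jL+H$ differ by factors less than $2$. Fix a remaining $j$. For all $i\geq1$ we have $N-p^i(jL+H)\prec N-L\prec C$, so $|N-p^i(jL+H)|=\emptyset$. Lemmas \ref{l-unique}(2) and \ref{l-lift}(3) give $d(jL)\geq-1$. On the other hand, $d(jL)=\sum_y(-jt_y-o_y(jL))$ is a sum of integers. By (3) it is at most
\[ \sum_y\lfloor-jt_y\rfloor=-\sum_{t_y>0}\lceil jt_y\rceil .\qedhere \]
\end{proof}

Let $w\geq1$ be the number of wild points, let $\beta$ be the sum of the $b_y$ over the other points, and let $t=\max_y t_y\geq0$. Then
\begin{equation}\label{e-deg}
\deg N=w-2+\beta-t,\qquad\deg L=\sum_{y\text{ wild}}\frac1{r_y}-t.
\end{equation}

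\begin{prop}\label{p-half}
We have $N\prec2C+H$. Consequently $N=qA$, the divisor $G$ is a curve, and $C\succ2A$.
\end{prop}

\begin{proof}
Suppose that $N\succeq2C+H$. Then $N+3H\preceq2L$, so
\begin{equation}\label{e-half}
w-2+\beta+3\deg H\leq\sum_{y\text{ wild}}\frac2{r_y}\leq\frac{2w}7 .
\end{equation}
Hence $w\leq2$. We use that $C$ contains three singular points, that each has $b_y\in\{\frac12,\frac23,\frac34,\dots\}$ or $b_y\geq1$, and that $\deg H\equiv\sum_yo_y(H)\pmod\Z$.

If $w=2$, then $0<\beta<4/7$. So the only other singular point on $C$ has index two, and both wild points have index $7$. Then $\deg H\geq1/7$, contradicting \eqref{e-half}.

If $w=1$, let $r$ be the index of the wild point. Now $1<\beta<9/7$, so there are exactly two other singular points on $C$, of indices $2$ and $s\in\{3,4\}$. As $H$ is Cartier at the first, $\deg H\geq1/(sr)$. Thus \eqref{e-half} gives
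\begin{equation}\label{e-235}
\frac12-\frac1s+\frac3{sr}\leq\frac2r .
\end{equation}
This forces $r\leq6$, whereas $p\mid r$.

So $G+(N-qA)\sim N-H$ is an effective divisor of degree less than $2\deg C$. It is therefore a single curve, and $N=qA$. Finally $2C\succ N-H\succeq5A$.
\end{proof}

\subsection{Torsion in the class group}

\begin{prop}\label{p-torsion}
$\Cl(X)$ has no $p$-torsion.
\end{prop}

\begin{proof}
Suppose that $\tau\not\sim0$ and $p\tau=\dv(u)$, where $C\not\subset\tau$. Lemma \ref{l-lift}(2) gives $d(\tau)<0$. So the set $I$ of points of $C$ where $\tau$ is not Cartier is nonempty. Put $n=|I|$ and $Q=(q/p)A$, so that $N=pQ$.

\emph{Step 1. At each $y\in I$, the divisor $N$ is Cartier and $(\tau\cdot C)_y\in\frac1p\Z\setminus\Z$.}
The form $\omega=du/u$ is nonzero and regular on the smooth locus. By Lemma \ref{l-unique}, it lies in $k(X)\eta$ and $0\leq(\omega)\sim N$. By (K1), it has a nonzero residue along some exceptional curve over $y$. Lemma \ref{l-ext} then shows that $(\omega)$ does not pass through $y$. Thus $N$ is Cartier at $y$, and $t_y=\ord_y(\omega|_C)+b_y$. If $(\tau\cdot C)_y$ were an integer, then $\omega|_C$ would be regular at $y$ and $b_y\geq o_y(\tau)\geq1$. This would give $t_y\geq1$, contrary to Lemma \ref{l-tangency}(5).

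Since $\deg\tau=0$, it follows that $n\geq2$. Also $b_y\geq\max_io_y(i\tau)\geq6/7$ for $y\in I$.

\emph{Step 2. If $A\preceq D\preceq2Q$, then $d(D)=-1$.}
Let $n'\geq2$ be the number of points with $b_y\geq6/7$. They include the wild points, so $\deg L\leq n'/7$. We have $\deg(K+C)\geq6n'/7-2$. If $n'=2$, a third singular point gives $\deg(K+C)\geq3/14$. In both cases $3L\preceq4(K+C)$, so $K+C\succeq\frac37N\succeq3Q$. Hence $D\prec C-A$ and $D\not\sim K+C$. The claim follows from Lemma \ref{l-lift}(2),(3) and \eqref{e-van}.

\emph{Step 3. We have $n=2$.}
Put $a_y=(A\cdot C)_y$ and $v_y=\ord_y(\eta|_C)$, so that $\sum v_y=-2$. Restricting \eqref{e-eta} to $C$ gives $v_y\geq qa_y-1$. It also gives $v_y\geq q\lfloor a_y\rfloor$, because differentiation preserves a lower bound on the order which is divisible by $p$. By Step 2 and $\deg\tau=0$, for every $i$ we have
\[ -1=d(A+i\tau)\leq\sum_y\bigl(\lfloor a_y+i(\tau\cdot C)_y\rfloor-i(\tau\cdot C)_y\bigr). \]
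Average over $i=0,\dots,p-1$. For $y\in I$, the fractional parts of $a_y+i(\tau\cdot C)_y$ have mean at least $(p-1)/(2p)\geq3/7$. Therefore
\[ -1\leq\sum_{y\notin I}\lfloor a_y\rfloor+\sum_{y\in I}\Bigl(a_y-\frac37\Bigr)\leq\frac{n-2}q-\frac{3n}7\leq-\frac{2n+2}7, \]
and $n\leq2$.

\emph{Step 4. Conclusion.}
Write $I=\{y_1,y_2\}$. By Step 1 and Lemma \ref{l-class}(1), there are divisors $Q_j\in Q+\Z\tau$ with $Q_j$ Cartier at $y_j$. At every point of $C$, one of $\tau,Q_1,Q_2$ is Cartier. So Lemma \ref{l-restrict}(1) gives
\[ \sum_{a,b,c\in\{0,1\}}(-1)^{a+b+c}\,d(a\tau+bQ_1+cQ_2)=0. \]
By Step 2, the six terms with $(b,c)\neq(0,0)$ cancel. Hence $d(\tau)=d(0)=0$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{t-key}}
By Proposition \ref{p-torsion} and Lemma \ref{l-class}(2), there is exactly one wild point $x$, and Lemma \ref{l-tangency}(2) applies to all other points. Let $r\geq7$ be the index of $x$. Then
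\begin{equation}\label{e-L}
\deg L=\tfrac1r-t,\qquad o_x(L)=\tfrac1r,\qquad\sum_{y\neq x}o_y(-L)\leq t.
\end{equation}

\emph{Case 1: $t=0$.}
Here $L$ is Cartier along $C\setminus\{x\}$ and $d(L)=0$. Lemma \ref{l-lift}(2) gives $L\succeq C-A$, that is, $2L\succeq N-A+H\succ\frac67N$. So $\beta-1=\deg N<1/3$. As $\beta$ has at least two nonzero terms, $C$ contains a point of index two. There $K$ and $L$ are Cartier and $C$ is not, so $G\sim L+C+2K$ is not Cartier. If $G\neq C$, this gives $\deg G\geq1/2>\deg N$, which is absurd.

So $G=C$ and $L\sim2H$. Now $L\succeq C-A$ reads $3H\succeq(q-1)A$. Since $H\preceq2A$, we get $q=p=7$ and $H\equiv2A$. The divisor $B=H-A\equiv A$ has $H^1(-B)\neq0$ by duality. Lemma \ref{l-unique}(2) gives $7A\sim7B$, and Proposition \ref{p-torsion} gives $A\sim B$. Hence $C\sim K+7A\sim5A$, contradicting Lemma \ref{l-empty}.

\medskip
\emph{Case 2: $t>0$.}
We bound $L$ from below and from above.

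For the lower bound, let $y$ be the point with $t_y=t$, and let $j\geq1$ be minimal with $\deg(jrL)>b_y-1$. The divisor $rL$ is Cartier along $C\setminus\{y\}$, so $d(jrL)\geq\deg(jrL)-b_y>-1$. Thus $jrL\succeq C-A$. Suppose that $j\geq2$. Then $b_y>1$ and
\[ \deg(C-A)\leq\deg(jrL)\leq2(b_y-1)\leq2t<\tfrac27 .\]
But $\deg(K+C)\geq\frac67+1+\frac12-2=\frac5{14}$ and $7A\preceq K+C+L$, so
\[ \deg(C-A)>\tfrac67\deg(K+C)-\tfrac17\deg L\geq\tfrac{15}{49}-\tfrac1{49}=\tfrac27 .\]
Therefore $j=1$, and $rL\succeq C-A$. Equivalently,
\begin{equation}\label{e-lower}
(r+1)L\succeq(q-1)A+H.
\end{equation}

For the upper bound, put $m(D)=r\,o_x(D)\in\{0,\dots,r-1\}$. This is additive modulo $r$, with $m(L)=1$, $m(K+C)=r-1$ and $m(N)=0$. Let $D\succ0$ satisfy $d(D)\geq0$, and let $0\leq i\leq m(D)$. Then $o_x(D-iL)=o_x(D)-i/r$ and $\deg D\geq i/r$. By \eqref{e-L} and subadditivity,
\begin{equation}\label{e-subtract}
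d(D-iL)\geq d(D)\geq0,\qquad\deg(D-iL)\geq it.
\end{equation}
In particular $D-iL\not\sim0$, and Lemma \ref{l-lift}(2) gives
\begin{equation}\label{e-upper}
m(D)\,L\preceq D-C+A.
\end{equation}

We apply this to three divisors. First, $H^1(-A)\neq0=H^1(C-A)$ shows that $d(C-A)\geq0$. So \eqref{e-upper} gives $m(C-A)=0$. Put $m=m(A)=m(C)\geq1$. Next, $d(-A)\leq-2$ by Lemma \ref{l-curve}, so $d(K+C+A)\geq0$. Here \eqref{e-upper} gives
\begin{equation}\label{e-second}
(m-1)L\preceq2A-H.
\end{equation}
The third divisor is $G\sim K+N$, which has $m(G)=r-1-m$.

Suppose that $G\neq C$. Then $d(G)\geq0$, and \eqref{e-upper} gives $(r-1-m)L\preceq L-2H+A$. Adding \eqref{e-second}, we find $(r-3)L\prec3A$. But $(r+1)L\succ6A$ by \eqref{e-lower}. Hence $2(r-3)<r+1$, which contradicts $r\geq7$.

Suppose finally that $G=C$. Then $L\sim2H$ and $m=(r-1)/2$. Since $m(qA)=0$, we have $r\mid q$. Now \eqref{e-lower} and \eqref{e-second} give
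\[ \frac25A\preceq\frac{q-1}{2r+1}A\preceq H\preceq\frac2{r-2}A\preceq\frac25A. \]
So $r=q=p=7$ and $5H\equiv2A$. Put $B=3H-A\equiv\frac15A$, so that $N\equiv35B$ and $C\equiv33B$. As $C-B\sim K+C+A-L$, we have $d(C-B)\geq0$ by \eqref{e-subtract}. Lemma \ref{l-lift}(1) gives $H^1(-B)\neq0$, and so $|N-7^iB|\neq\emptyset$ for some $i\geq1$. This is impossible: $N-7B\equiv28B$ has positive degree smaller than that of $C$, and for $i\geq2$ the degree is negative. Theorem \ref{t-key} is proved. \qed

\section{The vanishing theorem in characteristic $p>5$}\label{s-kvv}

For the induction it is convenient to impose no condition on the singularities of the fractional part.

\begin{thm}\label{t-roundup}
If $M$ is a nef and big $\Q$-divisor on a surface $X$ of del Pezzo type, then $H^1(X,\mO_X(-\lceil M\rceil))=0$.
\end{thm}

\begin{proof}
Let $g\colon X\to X'$ be a birational morphism of klt surfaces. Then $M'=g_*M$ is nef and big, and $g^*M'\geq M$ by the negativity lemma. It follows that $g_*\mO_X(-\lceil M\rceil)=\mO_{X'}(-\lceil M'\rceil)$. So there is an injection
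\begin{equation}\label{e-leray}
H^1(X',\mO_{X'}(-\lceil M'\rceil))\hookrightarrow H^1(X,\mO_X(-\lceil M\rceil)),
\end{equation}
which is bijective if $R^1g_*\mO_X(-\lceil M\rceil)=0$.

Choose a counterexample $(X,M)$ whose minimal resolution has the least possible Picard number. Contracting curves on $X$ does not increase this number.

\emph{Step 1. We may assume that $A=\lceil M\rceil$ is ample.}
The divisor $A$ is big. If it is not ample, there is a curve $E$ with $A\cdot E\leq0$, and necessarily $E^2<0$. Let $g$ contract $E$. If $\Theta$ is a klt boundary with $-(K_X+\Theta)$ ample, then $-A-(K_X+\Theta)$ is $g$-ample. So $R^1g_*\mO_X(-A)=0$, and $(X',M')$ is again a counterexample. This can be repeated only finitely often.

\emph{Step 2. We may assume that $X$ is a klt del Pezzo surface of Picard rank one.}
Replace $A$ by the largest $p^iA$ with $H^1(-p^iA)\neq0$. By \eqref{e-tango}, $\mathcal B_X(A)$ has a section $\omega\neq0$. A $K_X$-MMP $g\colon X\to X'$ ends with a Mori fibre space, and $A'=g_*A$ is ample. Outside finitely many points of $X'$, the form $\omega$ is a section of $\mathcal B_{X'}(A')$. By reflexivity it is a global section. So $H^1(X',\mO_{X'}(-A'))\neq0$, and $(\omega)\geq pA'$ on $X'$. If the base of the Mori fibre space were a curve, a general fibre would contradict \eqref{e-free}. Hence $\rho(X')=1$, and we replace $(X,M)$ by $(X',A')$.

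\emph{Step 3. Conclusion.}
Modulo an ample Cartier divisor there are only finitely many divisor classes on $X$. So the degrees of the divisors $A$ with $H^1(-A)\neq0$ are bounded above. Choose such an $A$ of maximal degree. It satisfies hypothesis (a) of Theorem \ref{t-key}.

Let $E\subset V$ be a $(-1)$-curve. It is not $\mu$-exceptional, so $\lceil\mu^*A\rceil\cdot E\geq\mu^*A\cdot E>0$. Suppose that $\lceil\mu^*A\rceil\cdot E=1$, and let $g\colon V\to V'$ contract $E$. Then $-\lceil\mu^*A\rceil$ is the sum of $E$ and a pullback from $V'$, so $R^1g_*\mO_V(-\lceil\mu^*A\rceil)=0$. By \eqref{e-leray} for $\mu$ and for $g$, the pair $(V',g_*\mu^*A)$ is a counterexample with $\rho(V')<\rho(V)$. This is impossible, so (b) holds too. Theorem \ref{t-key} now gives $H^1(-A)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Since $k$ is perfect, we may pass to its algebraic closure and to a connected component of $X$. Put $M=D-K_X-\Delta$. The coefficients of $\Delta$ lie in $[0,1)$, so $\lceil M\rceil=D-K_X$. Thus $H^i(D)$ is dual to $H^{2-i}(-\lceil M\rceil)$. This vanishes for $i=1$ by Theorem \ref{t-roundup}, and for $i=2$ because $\lceil M\rceil$ is big.
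\end{proof}

\begin{remark}
The counterexample in characteristic five of \cite[Section 5]{ABL} contains a smooth rational curve through three singular points, of indices $2$, $3$ and $5$. These numbers are the solution $(s,r)=(3,5)$ of \eqref{e-235}.
\end{remark}

\end{document}
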